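# Exact limiting risk of minimum-size ReLU networks that interpolate noisy labels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how the smallest ReLU network that fits a noisy training set predicts on new data, allowing arbitrary real weights. We prove that the risk of every interpolant with the fewest neurons converges to the Cover–Hart limit of the nearest neighbor rule. This holds for every fixed distribution whose inputs satisfy a weak separation condition. Tempered overfitting of minimal networks was known for binary weights, with an exact limit only for noise independent of the input. The proof rests on a memorization result that is sharp in its leading constant: $n$ labels of conditional entropy $h>0$ take $(1+o(1))(6nh)^{1/3}$ neurons. The same limiting risk holds for fully connected networks with the fewest parameters when the depth grows slowly. For networks with the fewest edges and unrestricted depth, we prove that overfitting is tempered at small noise levels, without identifying the limit. As applications, we obtain distributional generalization for minimal networks and show that networks with $U$ neurons have VC dimension $(1+o(1))U^3/6$.

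## 1 Introduction

Neural networks that fit noisy labels exactly often predict better than chance but worse than the Bayes classifier. Mallinar et al. (2022) call this behavior *tempered overfitting*. Its classical example is the nearest neighbor rule, whose limiting risk is at most twice the Bayes risk (Cover and Hart, 1967). Nakkiran and Bansal (2020) observed that interpolating networks resemble this rule more closely still: their predictions look like fresh draws from the conditional law of the label.

One way to explain such behavior is Occam's razor. Manoj and Srebro (2023) proved that the shortest interpolating program overfits in a tempered way, and Zhu and Srebro (2025) determined the worst-case limiting error of two-part codes. Manoj and Srebro raised the corresponding question for the smallest interpolating ReLU network, over all architectures and weights, with size measured in edges. Harel et al. (2024) answered it for fully connected threshold networks with binary weights, and Chatterjee and Sudijono (2024) treated networks of minimum description length. These arguments need the predictor to have a finite description. A separate line of work studies shallow networks with real weights, where the norm of the weights takes the place of size (Kornowski et al., 2023; Joshi et al., 2024).

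With real weights, size is no longer a description length, since a deep network can read many bits from one weight. VC theory offers a substitute (Bartlett et al., 2019), but it has to be matched by a construction. In fixed dimension, the known memorizing networks belong to classes with VC dimension bounds of order $n\log n$ or more (Vardi et al., 2022; Nagler and Langer, 2026; Yang and Yang, 2026). Such bounds say nothing about generalization from $n$ samples. To identify the limiting risk, we must match the capacity of the class to the entropy of the labels up to a factor $1+o(1)$.

Our results are the following.

- **The limiting risk of networks with the fewest neurons.** Every such interpolant has asymptotically the risk of the nearest neighbor rule (Theorem 3.1). Architecture, depth and weights are unrestricted, and the noise may depend on the input. The conclusion fails once the size may exceed the minimum by a constant factor (Proposition 3.2).

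- **Memorization with a sharp constant.** Labels that a small predictor encodes in $\Lambda$ bits can be fitted with $(1+o(1))(6\Lambda)^{1/3}$ neurons (Proposition 3.3). A counting bound gives the same constant (Proposition 3.4).

- **Networks with the fewest weights.** For the learning rule of Harel et al., taken with ReLU activations and real weights at depth $L$, the risk is within $O(L^{-1/2})$ of the nearest neighbor limit (Theorem 4.1). For the edge-minimizing rule of Manoj and Srebro, we show tempered overfitting at small noise levels (Theorem 4.2). The exact limit for this last rule remains open.

- **Distributional generalization and capacity.** Minimal networks satisfy asymptotic forms of both conjectures of Nakkiran and Bansal. We also find the leading constant of the VC dimension as a function of the number of neurons (Section 5).

## 2 Preliminaries

Throughout, $\sigma(t)=\max\{t,0\}$, and all weights and biases are arbitrary real numbers.

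**Definition 2.1 (ReLU networks).** A *network* on $\mathbb R^d$ with $U$ neurons computes
$$\nu_j=\sigma\Big(\mathbf a_j^\top\mathbf x+\sum_{i<j}w_{ji}\nu_i+b_j\Big),\quad j=1,\dots,U,\qquad f(\mathbf x)=\mathbf a^\top\mathbf x+\sum_{j\le U}w_j\nu_j+b .$$
Its *edges* are its nonzero weights, not counting biases. We write $U(f)$ and $E(f)$ for the numbers of neurons and edges. A *fully connected network* of depth $L$ has the form $A_L\circ\sigma\circ\dots\circ\sigma\circ A_0$, with affine maps $A_i:\mathbb R^{k_i}\to\mathbb R^{k_{i+1}}$, $k_0=d$ and $k_{L+1}=1$. It has $\sum_{i=0}^L k_{i+1}(k_i+1)$ *parameters* and width $\max_{1\le i\le L}k_i$.

We observe independent copies $(\mathbf X_i,Y_i)$, $i\le n$, of a pair $(\mathbf X,Y)$ with law $P$ on $\mathbb R^d\times\{0,1\}$. Both $P$ and $d$ may depend on $n$. A network $f$ classifies by $\bar f=\mathbb 1\{f>0\}$ and has risk $R(f)=P(\bar f(\mathbf X)\ne Y)$. It is an *interpolant* if $\bar f(\mathbf X_i)=Y_i$ for all $i$.

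Let $\eta_y(\mathbf x)=P(Y=y\mid\mathbf X=\mathbf x)$ and $\eta=\eta_1$. The Bayes classifier $f^*=\mathbb 1\{\eta>1/2\}$ has risk $R^*$. With $H$ the binary entropy function, put
$$h=\mathbb E\,H(\eta(\mathbf X)),\qquad R_{\rm NN}=\mathbb E\big[2\eta(\mathbf X)(1-\eta(\mathbf X))\big].$$
The number $R_{\rm NN}$ is the limiting risk of the nearest neighbor rule. It satisfies $R^*\le R_{\rm NN}\le 2R^*(1-R^*)$.

**Definition 2.2 (Tests).** A *test* is a measurable function $g:\mathbb R^d\times\{0,1\}\to[-1,1]$. It may depend on $n$, but not on the sample. The *discrepancy* of $f$ is
$$D_g(f)=\mathbb E\,g(\mathbf X,\bar f(\mathbf X))-\mathbb E\,g(\mathbf X,Y),$$
where $f$ is held fixed in the expectation. For $g(\mathbf x,y)=1-\eta_y(\mathbf x)$, we have $D_g(f)=R(f)-R_{\rm NN}$.

**Definition 2.3 (Approximability and aspect ratio).** We call $\eta$ *approximable* by networks $p_n$ if $\mathbb E|p_n(\mathbf X)-\eta(\mathbf X)|\to0$. The *logarithmic aspect ratio* of the sample is
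$$\Delta_n=\log\frac{\max_{i\ne j}\|\mathbf X_i-\mathbf X_j\|}{\min_{i\ne j}\|\mathbf X_i-\mathbf X_j\|},$$
with $\Delta_n=\infty$ if two inputs coincide.

**Example 2.4 (Fixed distributions).** If $P$ is fixed, then $\eta$ is approximable by networks of depth one whose size grows arbitrarily slowly (Lemma C.4). Let $\xi=\big|\log\|\mathbf X_1-\mathbf X_2\|\big|$. A union bound gives $\mathbb P(\Delta_n>2t)\le n^2\,\mathbb P(\xi>t)$. Hence:

- If $\mathbb E\xi^6<\infty$, then $\Delta_n=o_{\mathbb P}(n^{1/3})$.
- If $\mathbb E2^{\alpha\xi}<\infty$ for some $\alpha>0$, then $\mathbb P(\Delta_n>(6/\alpha)\log n)\to0$.

Both conditions hold when $\mathbf X$ has a bounded density and a finite mean. Neither requires a density.

**Notation.** Logarithms are to base 2, and $\|\cdot\|$ is the Euclidean norm. Limits are taken as $n\to\infty$, and "w.h.p." means with probability tending to one. The growth function $\Pi_{\mathcal F}(M)$ is the largest number of vectors $(\bar f(\mathbf x_1),\dots,\bar f(\mathbf x_M))$, $f\in\mathcal F$, over all choices of $M$ points.

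## 3 Interpolation with the fewest neurons

Let $U_n$ be the least number of neurons of an interpolant. Minimizers are far from unique, so our statements cover all of them at once.

### 3.1 Main result

**Theorem 3.1.** *Suppose that $d=o(n^{1/3})$, that $\Delta_n=o_{\mathbb P}(n^{1/3})$, and that $\eta$ is approximable by networks with $o(n^{1/3})$ neurons. Let $\gamma_n\ge0$ tend to zero, and let $\mathcal I_n$ be the set of interpolants with at most $U_n+\gamma_nn^{1/3}$ neurons. Then, for every test $g$,*
$$\frac{U_n^3}{6n}-h\to0\qquad\text{and}\qquad\sup_{f\in\mathcal I_n}|D_g(f)|\to0\qquad\text{in probability.}$$
*In particular, for every fixed $P$ with $\mathbb E\big|\log\|\mathbf X_1-\mathbf X_2\|\big|^6<\infty$,*
$$\sup_{f\in\mathcal I_n}\Big|R(f)-\mathbb E\big[2\eta(\mathbf X)(1-\eta(\mathbf X))\big]\Big|\to0\quad\text{in probability.}$$

Table 1 compares the result with earlier work. If labels are flipped independently at rate $\varepsilon^*$, the limit is $2\varepsilon^*(1-\varepsilon^*)$, as for programs and binary networks. For noise that depends on the input, the earlier results give an upper bound, whereas Theorem 3.1 gives the limit for each fixed distribution.

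| Reference | Model | Size | Noise | Limiting risk |
|---|---|---|---|---|
| Theorem 3.1 | ReLU, real weights, any architecture | neurons | input-dependent | $R_{\rm NN}$ |
| Theorem 4.1 | ReLU, real weights, depth $L$ | parameters | input-dependent | $R_{\rm NN}+O(L^{-1/2})$ |
| Theorem 4.2 | ReLU, real weights, any architecture | edges | input-dependent | $\le 1-2^{-6h}$ |
| Manoj and Srebro (2023) | programs | length | independent | $2\varepsilon^*(1-\varepsilon^*)$ |
| | | | arbitrary | $\le1-2^{-H(\varepsilon^*)}$ |
| Harel et al. (2024) | threshold, binary weights, fixed depth | weights | independent | $2\varepsilon^*(1-\varepsilon^*)$ |
| | | | arbitrary | $\le1-2^{-H(\varepsilon^*)}$ |

*Table 1: Minimum-size interpolation. Here $\varepsilon^*$ is the error of a small reference predictor. Remark 4.3 gives our counterparts of the bounds for arbitrary noise.*

### 3.2 Optimality

The theorem allows a relative excess of $o(1)$ over the minimal size. This cannot be relaxed.

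**Proposition 3.2.** *Let $P$ be fixed, satisfy the moment condition of Theorem 3.1, and have $R_{\rm NN}>R^*$. For every $\delta>0$ there is $c>0$ such that, w.h.p., there are interpolants $f_-$ and $f_+$ with at most $(1+\delta)U_n$ neurons and*
$$R(f_-)\le R_{\rm NN}-c,\qquad R(f_+)\ge R_{\rm NN}+c .$$

Thus no estimate of $U_n$ up to a constant factor could determine the risk.

### 3.3 Outline and main tools for the proof of Theorem 3.1

The labels contain about $nh$ bits of noise. We build an interpolant in a class that can store barely more than that. A minimal interpolant lies in the same class, so it has no capacity left to treat training and test points differently. Three propositions make this precise, and they also serve for Section 4. All are proved in Appendix A.

For $\tau\in(0,1/2)$, let $c_\tau$ clip a number to $[\tau,1-\tau]$. Put $\ell_\tau(t,1)=-\log c_\tau(t)$ and $\ell_\tau(t,0)=-\log(1-c_\tau(t))$.

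**Proposition 3.3 (Memorization).** *Fix $\tau\in(0,1/2)$ and $a>0$. Let $\mathbf x_1,\dots,\mathbf x_n\in\mathbb R^d$ have logarithmic aspect ratio at most $\Delta<\infty$. Let $y_1,\dots,y_n\in\{0,1\}$, let $p$ be a network, and set $\Lambda=\sum_i\ell_\tau(p(\mathbf x_i),y_i)$. The following hold uniformly in the points, the labels and $p$.*

1. *Some interpolant has at most $(1+o(1))(6\Lambda)^{1/3}+U(p)+O(\Delta)$ neurons.*
2. *Some interpolant has at most $(1+o(1))(12\Lambda)^{1/2}+2E(p)+O(d+\Delta)$ edges.*
3. *There is an integer $C_0=C_0(a)$ with the following property. Suppose that $2C_0\le L\le n^{o(1)}$, $d\le n^{1/3}$ and $\Delta\le a\log n$, and that $p$ is fully connected with depth less than $L$ and width at most $n^{1/3}$. Then some fully connected interpolant of depth $L$ has at most $(2+o(1))\Lambda/((L-C_0)\log n)$ parameters.*

**Proposition 3.4 (Counting).** *Let $M=\lceil n\log n\rceil$, and let $\lambda=\lambda_n$ stay in a compact subset of $(0,\infty)$. Each of the following classes satisfies*
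$$\log\Pi_{\mathcal F}(M)\le(\lambda+o(1))\,n. \tag{1}$$

1. *Networks with at most $(6\lambda n)^{1/3}$ neurons, if $d=o(n^{1/3})$.*
2. *Networks with at most $(2\lambda n)^{1/2}$ edges, if $d\le n$.*
3. *Fully connected networks of depth $L\le n^{o(1)}$ with at most $2\lambda n/((L+1)\log n)$ parameters.*

**Proposition 3.5 (Generalization).** *Let $\mathcal F$ be one of the classes in Proposition 3.4, and fix $\varepsilon\in(0,1)$ and $K\ge1$. Let $\phi:\mathbb R^d\times\{0,1\}\to[1/K,K]$ be measurable, possibly depending on $n$. Then, w.h.p., every interpolant $f\in\mathcal F$ satisfies*
$$\log\mathbb E\big[\phi(\mathbf X,Y)\,\mathbb 1\{\bar f(\mathbf X)=Y\}\big]\ge\mathbb E\log\phi(\mathbf X,Y)-\lambda-\varepsilon. \tag{2}$$
*Consequently, for every test $g$, w.h.p. either $\mathcal F$ contains no interpolant, or $\lambda\ge h-\varepsilon$ and all interpolants in $\mathcal F$ satisfy*
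$$|D_g(f)|\le\sqrt{2(\lambda-h)_+}+\varepsilon. \tag{3}$$

*Relation to earlier proofs.* We follow the scheme of projecting the inputs to a line, packing data into real weights and recovering them by bit extraction (Bartlett et al., 1998; Park et al., 2021; Vardi et al., 2022). Nagler and Langer (2026) developed this scheme for dense networks of flexible width and depth, reading many digits per layer, as we do in part 3 of Proposition 3.3.

The constructions of Vardi et al. and of Nagler and Langer store the digits of each projected input next to its label. We store no inputs. Instead, we hash the sample into small buckets and store one seed per bucket, chosen so that a biased pseudorandom function returns the right labels. Harel et al. (2024) use seeds in this way for binary networks. The resulting data structure is a compressed static function; see Dietzfelbinger and Pagh (2008), Hermann et al. (2025) and Rosch and Ziegler (2026).

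The main new construction is the memory that holds the seeds (Lemma A.2). Depending on the query, one and the same neuron selects a weight, reads it, or extracts a bit from it. Almost every pair of neurons then stores one bit for almost every later neuron, which gives $(1-o(1))\binom U3$ bits in total. The counting bound combines the arguments of Goldberg and Jerrum (1995) and Bartlett et al. (2019) on blocks of polylogarithmic length.

## 4 Interpolation with the fewest weights

Harel et al. (2024) fix the depth and choose the layer widths to minimize the number of weights. We consider the same rule for ReLU networks with real weights. Let $W_n$ be the least number of parameters of a fully connected interpolant of depth $L$, where $L$ may depend on $n$.

**Theorem 4.1.** *For every $a>0$ there is a constant $C$ with the following property. Suppose that $C\le L\le n^{o(1)}$, $d\le n^{1/3}$, and $\Delta_n\le a\log n$ w.h.p. Suppose that $\eta$ is approximable by fully connected networks of depth less than $L$ and width at most $n^{1/3}$. Then, for every $\varepsilon>0$ and every test $g$, w.h.p.*
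$$h-\varepsilon\le\frac{W_n(L+1)\log n}{2n}\le h+\frac CL+\varepsilon,$$
*and every fully connected interpolant of depth $L$ with $W_n$ parameters satisfies $|D_g(f)|\le\sqrt{C/L}+\varepsilon$. In particular, $R(f)-R_{\rm NN}\to0$ in probability if $L\to\infty$.*

The theorem includes Boolean inputs without repetitions, since these have $\Delta_n\le\frac12\log d$.

Next, let $E_n$ be the least number of edges of an interpolant of any architecture and depth. This is the rule proposed by Manoj and Srebro (2023).

**Theorem 4.2.** *Suppose that $d=o(\sqrt n)$, that $\Delta_n=o_{\mathbb P}(\sqrt n)$, and that $\eta$ is approximable by networks with $o(\sqrt n)$ edges. For every $\varepsilon>0$, w.h.p. $2h-\varepsilon\le E_n^2/n\le12h+\varepsilon$, and every interpolant with $E_n$ edges satisfies*
$$R(f)\le1-2^{-6h}+\varepsilon .$$
*If $R^*$ is bounded away from zero, then w.h.p. each of them also satisfies $P(\bar f(\mathbf X)\ne f^*(\mathbf X))\ge2^{-(6h+2)/R^*}$.*

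Since $h\le H(R^*)$, the limiting risk is $O(R^*\log(1/R^*))$, and it is below $1/2$ when $h<1/6$. The last statement rules out benign overfitting whenever $\eta$ stays away from $1/2$. Here our two bounds on the size do not match, and we do not obtain the exact limit.

**Remark 4.3 (Arbitrary noise).** Replace approximability of $\eta$ by the existence of a network $f_0$, of the same small size, with risk $\varepsilon^*\le1/2$. Then minimal interpolants have risk at most $1-2^{-H(\varepsilon^*)}+o_{\mathbb P}(1)$ in Theorem 3.1, and at most $1-2^{-6H(\varepsilon^*)}+o_{\mathbb P}(1)$ in Theorem 4.2. To see this, take
$$p=\varepsilon^*+(1-2\varepsilon^*)\big(\sigma(Kf_0)-\sigma(Kf_0-1)\big)$$
with $K=K_n$ large. The proof of Lemma B.5 gives $\Lambda\le(H(\varepsilon^*)+\varepsilon)n$ w.h.p. Now apply Propositions 3.3 and 3.4, and (2) with $\phi\equiv1$.

## 5 Application to distributional generalization and capacity

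Nakkiran and Bansal (2020) conjecture that interpolating classifiers reproduce the law of the label on every learnable partition of the inputs. They also conjecture that two independently trained interpolators agree with each other as often as with the label. They prove both statements for the nearest neighbor rule. For minimal networks, both hold asymptotically.

**Corollary 5.1.** *Under the assumptions of Theorem 3.1, let $f$ and $f'$ be interpolants with the fewest neurons, measurably chosen from two independent samples. Let $\psi$ be a fixed measurable map from $\mathbb R^d$ to a finite set. Then, in probability:*

1. *the total variation distance between the laws of $(\psi(\mathbf X),\bar f(\mathbf X))$ and $(\psi(\mathbf X),Y)$ tends to zero;*
2. *$P(\bar f(\mathbf X)=\bar f'(\mathbf X))-(1-R(f'))\to0$.*

*Proof.* For part 1, use the finitely many tests $\mathbb 1\{\psi(\mathbf x)=j,\ y=y_0\}$. Theorem 3.1 holds for every sequence of tests, so its convergence in probability is uniform in $g$. For part 2, we may therefore condition on the second sample and take $g(\mathbf x,y)=\mathbb 1\{y=\bar f'(\mathbf x)\}$. ∎

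The bounds of Bartlett et al. (2019) give VC dimension $O(U^3)$ for networks with $U\ge d$ neurons. We obtain the leading constant.

**Corollary 5.2.** *If $d=o(U)$, networks with $U$ neurons on $\mathbb R^d$ have VC dimension $(1+o(1))U^3/6$. The largest number of neurons needed to compute a Boolean function of $d$ variables is $(1+o(1))(6\cdot2^d)^{1/3}$ as $d\to\infty$.*

*Proof.* Apply Proposition 3.3(1) with $p\equiv1/2$, so that $\Lambda=n$. Use $n$ equally spaced points on a line, or the $n=2^d$ vertices of the cube. In both cases $\Delta\le\log n$, so $(1+o(1))(6n)^{1/3}$ neurons realize every labeling. Conversely, Proposition 3.4(1) shows that $(6\lambda n)^{1/3}$ neurons with fixed $\lambda<1$ realize fewer than $2^n$ labelings of any $n$ points, for large $n$. ∎

## 6 Discussion

The nearest neighbor rule reproduces label noise because it is local. Minimal networks reach the same limit for a different reason, and our construction even scatters neighboring inputs on purpose. An interpolant whose test predictions follow a different law than the labels has to encode information about which points were in the sample. A minimal network cannot afford this.

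The argument gives the exact limit whenever the capacity of a class is known up to a factor $1+o(1)$ and is attained by a memory that returns long words. For edges at unrestricted depth, we do not know the optimal number of bits that can be extracted per edge. At fixed depth, our construction spends a constant number of layers on hashing. These are the sources of the factor 6 in Theorem 4.2 and of the term $\sqrt{C/L}$ in Theorem 4.1. It is open whether either loss reflects the true behavior of the learning rule.

Some separation of the inputs is used in all our results. Points that are exponentially close can require a number of parameters linear in $n$ (Siegel, 2023), and the size is then no longer governed by the entropy of the labels. Finally, our results describe global minimizers of size, and our constructions use weights of high precision. They do not show that a training algorithm finds such networks.

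## A Proofs of the main results

Subnetworks may have several outputs. We use the following facts repeatedly.

*Carrying values.* A nonnegative value passes through a layer at the cost of one neuron, since $\sigma(t)=t$ for $t\ge0$.

*Circuits.* For integers $t$, we have $\mathbb 1\{t\ge0\}=\sigma(t+1)-\sigma(t)$. Hence a threshold circuit of constant depth is computed exactly, on Boolean inputs, by a fully connected network of constant depth and polynomially related size. By Lemma C.3, this covers integer arithmetic.

*Addresses.* Let $\rho(i,i')$ be the Hamming distance between the binary expansions of $i$ and $i'$. For fixed $i'$, it is an affine function of the digits of $i$.

*Folding.* Let $T(t)=\operatorname{dist}(t,2\mathbb Z)$ be the sawtooth function (Telgarsky, 2016). For $k\in\mathbb N$ we have $T(kT(t))=T(kt)$, and for $t\in[0,1]$,
$$T(kt)=\sigma(kt)+2\sum_{j=1}^{k-1}(-1)^j\sigma(kt-j),\qquad T(2t)=2t-4\sigma(t-\tfrac12). \tag{4}$$

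### A.1 Proof of Theorem 3.1

Fix $\varepsilon\in(0,1)$. Lemma B.5, with $\varepsilon/2$, and Proposition 3.3(1) give $U_n^3\le6n(h+\varepsilon)$ w.h.p. Hence, w.h.p., all of $\mathcal I_n$ lies in the class of Proposition 3.4(1) with $\lambda=h+2\varepsilon$. By (3),
$$\sup_{f\in\mathcal I_n}|D_g(f)|\le2\sqrt\varepsilon+\varepsilon\quad\text{w.h.p.}$$

If $h\ge3\varepsilon$, apply Proposition 3.5 with $\lambda=h-2\varepsilon$. This class contains no interpolant w.h.p. So in all cases $U_n^3\ge6n(h-3\varepsilon)$ w.h.p. Since $\varepsilon$ is arbitrary, the first two claims follow. The last claim follows from Example 2.4 and the test $g(\mathbf x,y)=1-\eta_y(\mathbf x)$. ∎

### A.2 Proof of Proposition 3.2

Let $\eta'$ be $f^*$ or $1-f^*$, and let $P'$ have the same input law as $P$ and regression function $\eta'$. For small $t>0$, draw $n'=\lceil n/(1-2t)\rceil$ points from $P_t=(1-t)P+tP'$. W.h.p., at least $n$ of them come from the component $P$. We couple the training sample to be the first $n$ of these.

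Let $f$ interpolate all $n'$ points with the fewest neurons. The conditional entropy of $P_t$ tends to $h$ as $t\to0$, and $h>0$ because $R_{\rm NN}>0$. By Theorem 3.1 for $P_t$ and for $P$, we can therefore fix $t$ such that $U(f)\le(1+\delta)U_n$ w.h.p.

Now apply Theorem 3.1 for $P_t$ to the test $g(\mathbf x,y)=1-\eta_y(\mathbf x)$, where $\eta_y$ belongs to $P$. The risk of $f$ under $P$ converges to $(1-t)R_{\rm NN}+tR^*$ for the first choice of $\eta'$, and to $(1-t)R_{\rm NN}+t(1-R^*)$ for the second. The claim follows from $R^*<R_{\rm NN}\le1/2<1-R^*$. ∎

### A.3 Proof of Proposition 3.3

Put $p_i=c_\tau(p(\mathbf x_i))$ and $\ell_i=\ell_\tau(p(\mathbf x_i),y_i)$, so that $\tau\le\ell_i\le\log(1/\tau)$. In particular, $\Lambda$ has order $n$. Let
$$\Lambda'=(1+1/\log n)\Lambda,\qquad q=\lceil3\log n\rceil .$$
Lemma B.3 provides a network $u$ that maps the inputs to distinct $q$-bit *keys* $u_i=u(\mathbf x_i)$. The first lemma compresses the labels into words of $w$ bits.

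**Lemma A.1 (Seeds).** *Let $w\ge\log^4n$, $Bw\ge\Lambda'$ and $B\le n$, and let $n$ be large in terms of $\tau$. There are a map $\beta$ from keys to $\{0,\dots,B-1\}$, a real function $\zeta(s,u)$ of a word and a key, and words $s_0,\dots,s_{B-1}\in\{0,1\}^w$ such that*
$$\mathbb 1\{\zeta(s_{\beta(u_i)},u_i)<p_i\}=y_i\qquad\text{for all }i .$$
*Fully connected networks of absolutely bounded depth and size $w^{O(1)}$ compute $\zeta$ and the digits of $\beta$.*

*Proof.* Fix a prime $Q\in(2^q,2^{q+1})$, and identify $\mathbb F_Q$ with $\{0,\dots,Q-1\}$. Put $A=w/(3\log n)$.

*Step 1: buckets.* Let $t=2\lceil\log n\rceil$, and let $\pi$ be a uniformly random polynomial over $\mathbb F_Q$ of degree less than $t$. Put $\beta(u)=\pi(u)\bmod B$. The values $\beta(u_i)$ are $t$-wise independent, and each outcome has probability at most $1/B+1/Q$. The load $\Lambda_j=\sum_{i:\beta(u_i)=j}\ell_i$ of bucket $j$ therefore satisfies
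$$\mathbb E\Lambda_j\le\frac{w}{1+1/\log n}+1\le w-2A .$$
Apply Lemma C.2 to $\Lambda_j/\log(1/\tau)$. The ratio appearing in that lemma is $O(\log^3n/w)\le1/4$, so $\mathbb P(\Lambda_j>w-A)\le8n^{-2}$. We can thus fix $\pi$ such that all loads are at most $w-A$. Each bucket then holds at most $k=\lceil w/\tau\rceil$ keys.

*Step 2: seeds.* Draw $\mathbf c^0,\dots,\mathbf c^w$ independently and uniformly from $\mathbb F_Q^k$. For $s\in\{0,1\}^w$, put
$$\mathbf c(s)=\mathbf c^0+\sum_{l=1}^w s^{(l)}\mathbf c^l,\qquad\zeta(s,u)=\frac1Q\Big(\sum_{r=0}^{k-1}c_r(s)\,u^r\bmod Q\Big),$$
where $s^{(l)}$ is the $l$th bit of $s$. The vectors $\mathbf c(s)$ are uniform and pairwise independent.

For fixed $s$, the values of $\zeta(s,\cdot)$ at the keys of a bucket are independent and uniform on $\{0,1/Q,\dots,(Q-1)/Q\}$. Each gives the right label with probability at least $2^{-\ell_i}(1-1/(\tau Q))$. So $s$ fits all labels in bucket $j$ with probability at least $2^{-\Lambda_j-1}$.

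The number of words that fit bucket $j$ has mean at least $2^{A-1}$. By pairwise independence, its variance is at most its mean. Chebyshev's inequality shows that it vanishes with probability at most $2^{1-A}<1/n$. Hence we can fix $\mathbf c^0,\dots,\mathbf c^w$ such that every bucket $j$ has a fitting word $s_j$.

Finally, $\beta$ and $Q\zeta$ are obtained by a bounded number of rounds of iterated sums, iterated products and remainders, on $w^{O(1)}$ integers of $w^{O(1)}$ bits. Lemma C.3 gives the networks. ∎

A *memory* is a network that maps the digits of $j$ to the word $s_j$. Given a memory, the network
$$f(\mathbf x)=c_\tau(p(\mathbf x))-\zeta\big(s_{\beta(u(\mathbf x))},u(\mathbf x)\big) \tag{5}$$
is an interpolant. Here $c_\tau(t)=\tau+\sigma(t-\tau)-\sigma(t-1+\tau)$ costs two neurons. It remains to build a memory for each notion of size.

**Lemma A.2 (A memory with few neurons).** *Let $G\ge3$, let $w$ divide $N$, and let $B=\binom G3N^3/w$. Any $B$ words of $w$ bits have a memory with at most $GN(1+1/w)+(Gw\log(2N))^{O(1)}$ neurons.*

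*Proof.* By division with remainder, convert the index of a word into an address
$$(r_1,r_2,r_3,i,j,t),\qquad 1\le r_1<r_2<r_3\le G,\quad1\le i,j\le N,\quad0\le t<N/w .$$
Also compute the indicator of each possible triple $(r_1,r_2,r_3)$, and its products with the digits of $i$ and $j$. We call these values and the digits of $t$ the *control bits*. They cost $(G\log(2N))^{O(1)}$ neurons.

*Step 1: stored numbers.* For each $(r_1,i,r_2,j)$ with $r_1<r_2<G$, use Lemma B.2 to choose $v=v_{r_1,i;r_2,j}\in(0,1)$ such that
$$T\big(2^{(r_3-r_2-1)N+tw}\,v\big)\in I(s)\qquad\text{for all }r_3>r_2\text{ and all }t, \tag{6}$$
where $s$ is the word at address $(r_1,r_2,r_3,i,j,t)$. Here $I(s)$ is the open dyadic interval of numbers with leading digits $s$. For $r_2=G$, put $v_{r_1,i;r_2,j}=0$.

*Step 2: the network.* We use $G$ blocks of $N$ neurons $\nu_{r,l}$. Define the *mask*
$$m_{r,l}=\mathbb 1\{r<r_2,\ r\ne r_1\}+\mathbb 1\{r=r_1\}\rho(i,l)+\mathbb 1\{r=r_2\}\rho(j,l).$$
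It vanishes if $(r,l)=(r_1,i)$, if $(r,l)=(r_2,j)$, or if $r>r_2$. Otherwise it is at least one. With positive constants $\delta_1,\dots,\delta_G$ and $K$ to be chosen, set $x_{1,0}=0$ and
$$\begin{aligned}
\nu_{r,l}&=\sigma\Big(x_{r,l-1}-\tfrac12\mathbb 1\{r>r_2\}+\delta_{r_2}^{-1}\mathbb 1\{r=r_1\}+\delta_r\sum_{r'<r}\sum_{l'}v_{r',l';r,l}\,\nu_{r',l'}-Km_{r,l}\Big),\\
x_{r,l}&=2x_{r,l-1}-4\nu_{r,l},\\
x_{r+1,0}&=\sigma\Big(\sum_l\nu_{r,l}-K\mathbb 1\{r\ne r_2\}\Big)+\sigma\big(x_{r,N}-K\mathbb 1\{r\le r_2\}\big),\\
z&=\sum_{r=1}^G\ \sum_{t'=0}^{N/w-1}\sigma\Big(x_{r,t'w}-K\big(\mathbb 1\{r\ne r_3\}+\rho(t,t')\big)\Big).
\end{aligned}$$
Every term that depends explicitly on the address is affine in the control bits. The values $x_{r,l}$ are affine in earlier neurons and need no neurons of their own. So this part has at most $GN+2G+GN/w$ neurons.

*Step 3: the ideal computation.* Consider first the computation in which a neuron is set to zero whenever $K$ is multiplied by a nonzero quantity in its formula. This computation does not depend on $K$.

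Every block $r\le r_2$ has input $x_{r,0}=0$, and only two neurons in these blocks are unmasked. Their values are
$$\nu_{r_1,i}=\delta_{r_2}^{-1},\qquad\nu_{r_2,j}=v_{r_1,i;r_2,j}=v .$$
Hence $x_{r_2+1,0}=v$. In the later blocks, no neuron $\nu_{r,l}$ is masked. If $\delta_r$ were zero for all $r>r_2$, then (4) would give $x_{r,l}=T(2x_{r,l-1})$ in those blocks, and $z$ would equal the left side of (6).

For fixed $\delta_{r_2}$, the value $z$ is continuous in $(\delta_r)_{r>r_2}$ and does not depend on $(\delta_r)_{r<r_2}$. The intervals $I(s)$ are open, and there are finitely many addresses. So there is $\delta^*_{r_2}>0$, depending on $\delta_{r_2}$, such that $z\in I(s)$ for all addresses with this $r_2$ whenever $\delta_r\le\delta^*_{r_2}$ for all $r>r_2$. Take $\delta_1=\delta_2=1$, and successively $\delta_r=\min\{\delta_2^*,\dots,\delta_{r-1}^*\}$.

*Step 4: the actual computation.* Choose $K$ larger than every pre-activation in the ideal computation, taken without its $K$-term, over all addresses. By induction over the neurons, the network agrees with the ideal computation. Lemma B.1 reads the word $s$ from $z$ with $O(w^2)$ further neurons. ∎

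*Proof of part 1.* Take $w=\lceil\log^4n\rceil$ and $G=\lceil\log n\rceil$. Let $N$ be the least multiple of $w$ with $\binom G3N^3\ge\Lambda'$, and let $B=\binom G3N^3/w$. Then $GN=(1+o(1))(6\Lambda)^{1/3}$ and $B\le n$. By Lemma A.2 and Lemma B.3(1), all other parts of (5) have $U(p)+O(\Delta)+o(n^{1/3})$ neurons.

*Proof of part 2.* Take the same $w$. Let $F$ be the least multiple of $w$ with $F\ge(\Lambda'/3)^{1/2}$. Let $B_1=B_2=\lceil(3\Lambda')^{1/4}\rceil$ and $B=B_1B_2F/w$, so that $Bw\ge\Lambda'$ and $B\le n$.

Write addresses as $(i,j,t)$ with $0\le t<F/w$. By Lemma B.2, the $F/w$ words with given $(i,j)$ can be packed into one number $v_{ij}$. Lemma B.4 with $J=1$ retrieves $x_0=v_{ij}$, using $B_1B_2+O(n^{1/4}\log n)$ edges. The recursion
$$x_l=\sigma\big(2x_{l-1}-4\sigma(x_{l-1}-\tfrac12)\big)=T(2^lx_0),\qquad l\le F,$$
uses $3F$ edges. The sum $\sum_{t'}\sigma(x_{t'w}-\rho(t,t'))$ equals $x_{tw}$ and costs $O(F\log n/w)$ edges. Lemma B.1 reads the word from it.

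We have $B_1B_2+3F=(1+o(1))(12\Lambda)^{1/2}$. All other parts of (5) have $2E(p)+O(d+\Delta)+o(\sqrt n)$ edges.

*Proof of part 3.* Put
$$m=L-C_0,\qquad J=\lceil\log^4n\rceil,\qquad\kappa=\Big\lfloor\frac12\log\frac{n}{L^2\log^{10}n}\Big\rfloor,\qquad w=Jm\kappa .$$
Then $\kappa=(\frac12-o(1))\log n$ and $w=n^{o(1)}$. Let $B_1=\lceil(\Lambda'J/w)^{1/2}\rceil$, $B_2=\lceil\Lambda'/(wB_1)\rceil$ and $B=B_1B_2\le n$. Both $B_1$ and $JB_2$ equal $(1+o(1))(\Lambda/(m\kappa))^{1/2}=n^{1/2-o(1)}$.

Split each word into $J$ strings of $m\kappa$ bits, and read each string as a binary fraction. The network applies, in order:

1. the key network of Lemma B.3(2);
2. a circuit for $\beta$ and its decomposition into an address $(i,j)$;
3. the lookup of Lemma B.4, which returns the $J$ fractions;
4. $J$ parallel copies of the network in Lemma B.1, of depth $m$;
5. the network for $\zeta$.

Apart from item 4, this takes a number of layers bounded in terms of $a$. We let $C_0$ be that bound and pad the depth to $L$. The key, the address and the computation of $c_\tau(p)$ run alongside in width $O(n^{1/3})$.

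The two wide lookup layers have widths $B_1+O(n^{1/3})$ and $JB_2+O(n^{1/3})$. The layers of item 4 have width $O(J2^\kappa+n^{1/3})$. All remaining layers, and the input, have width $O(n^{1/3})$. The number of parameters is therefore
$$JB_1B_2+O(n^{5/6})+O\big(L(J^24^\kappa+n^{2/3})\big)=(1+o(1))\frac{\Lambda}{m\kappa}+o\Big(\frac n{L\log n}\Big).$$
This is the claimed bound. ∎

### A.4 Proof of Proposition 3.4

Fix an architecture and $M$ inputs. Call the neurons and the output *units*, and split them into consecutive groups. Suppose that the first $j$ groups depend on at most $v_j\le M$ parameters.

Consider the parameter vectors that give one fixed sign pattern to all units before group $j$, on all $M$ inputs. On this set, the pre-activations of those units are fixed polynomials in the parameters. The signs in group $j$ are then determined by the signs of at most $Mm_j$ polynomials, where:

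- $m_j$ is the width, if the group is a layer;
- $m_j=2^b$, if the group has at most $b$ units, because each input needs one polynomial for each unit and each sign pattern of its predecessors in the group.

These polynomials have degree at most $D$, the largest number of units on a path. Applying Lemma C.1 group by group bounds the logarithm of the number of patterns by
$$\sum_j\Big(1+v_j\log\frac{2eMm_jD}{v_j}\Big). \tag{7}$$
In parts 1 and 2 we take $b=\lceil\log^2n\rceil$. Then (7) is at most $(1+O(1/\log n))\,b\sum_jv_j$.

*Part 1.* Let $U=\lfloor(6\lambda n)^{1/3}\rfloor$. All networks in the class are realized by the complete architecture with $U'$ units, where $U'$ is the multiple of $b$ in $(U,U+b]$. Unit $l$ has $d+l$ parameters, so we may take $v_j=\sum_{l\le jb}(d+l)\le(jb)^2/2+(d+1)U'$. Hence
$$b\sum_jv_j\le\frac{(U'+b)^3}6+(d+1)U'^2\le\lambda n+o(n).$$

*Part 2.* Let $E=\lfloor(2\lambda n)^{1/2}\rfloor$. Neurons without incoming edges are constant and can be absorbed into biases. After doing so repeatedly, $U\le E$ neurons remain, each with an incoming edge. By positive homogeneity, we can normalize one incoming weight of each neuron to $\pm1$. A neuron then has as many free parameters, including its bias, as incoming edges.

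There are $2^{O(E\log n)}=2^{o(n)}$ choices of the graph and the signs. For each of them, the first $j$ groups have at most $v_j=E+1-(U-jb)_+$ parameters. Hence
$$b\sum_jv_j\le E^2/2+O(Eb)\le\lambda n+o(n).$$

*Part 3.* Let $W=\lfloor2\lambda n/((L+1)\log n)\rfloor$. There are at most $W^L=2^{o(n)}$ choices of the widths. Take the layers as groups, with $v_j=W$ and $D=L+1$. Since $k_ik_{i+1}\le W$ for $0\le i\le L$, we have $\sum_{i=1}^L\log k_i\le\frac{L+1}2\log W$. So (7) is at most
$$\frac{L+1}2\,W\log W+(L+1)\Big(1+W\log\frac{2eM(L+1)}W\Big)\le\lambda n+O\Big(\frac{n\log(L\log n)}{\log n}\Big).$$
The last term is $o(n)$ because $L\le n^{o(1)}$. ∎

### A.5 Proof of Proposition 3.5

The events below are countable unions of projections of Borel sets, and hence universally measurable.

*Proof of (2).* Write $Z_i=(\mathbf X_i,Y_i)$ and
$$a_f(\mathbf x,y)=\phi(\mathbf x,y)\mathbb 1\{\bar f(\mathbf x)=y\},\qquad\mu=\mathbb E\log\phi(\mathbf X,Y),\qquad\theta=2^{\mu-\lambda-\varepsilon}.$$
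The number $\theta$ is bounded away from zero. By Chebyshev's inequality, w.h.p.
$$\prod_{i\le n}\phi(Z_i)\ge2^{n(\mu-\varepsilon/4)}.$$
Let $\mathcal B$ be the event that this inequality holds and some interpolant $f\in\mathcal F$ has $\mathbb Ea_f<\theta$. We must show that $\mathbb P(\mathcal B)\to0$.

Extend the sample to $M=\lceil n\log n\rceil$ independent points. Let $\mathcal B'$ be the event that some $f\in\mathcal F$ satisfies
$$\prod_{i\le n}a_f(Z_i)\ge2^{n(\mu-\varepsilon/4)}\qquad\text{and}\qquad\frac1M\sum_{i\le M}a_f(Z_i)\le2^{\varepsilon/4}\theta .$$
Given a sample in $\mathcal B$, fix a witness $f$. It satisfies the first inequality because it interpolates. In the second inequality, the first $n$ terms contribute at most $Kn/M=o(1)$, and the other terms are independent with mean below $\theta$. For large $n$, Chebyshev's inequality shows that it holds with conditional probability at least $1/2$. Thus $\mathbb P(\mathcal B)\le2\mathbb P(\mathcal B')$.

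Now condition on the $M$ points and permute them uniformly at random, which leaves their law unchanged. There are at most $\Pi_{\mathcal F}(M)$ vectors $(a_f(Z_i))_{i\le M}$. Fix one whose average is at most $2^{\varepsilon/4}\theta$. By Maclaurin's inequality, the product of its entries over a uniformly random $n$-subset has mean at most $(2^{\varepsilon/4}\theta)^n$. By Markov's inequality, this product reaches $2^{n(\mu-\varepsilon/4)}$ with probability at most $2^{-n(\lambda+\varepsilon/2)}$. A union bound and (1) give $\mathbb P(\mathcal B')\le2^{-\varepsilon n/2+o(n)}$.

*Proof of (3).* For $t\ge0$ bounded and $\delta=\varepsilon^2/8$, take
$$\phi(\mathbf x,y)=\frac{2^{tg(\mathbf x,y)}}{\max\{\eta_y(\mathbf x),\delta\}}.$$
Conditioning on $\mathbf X$ and using Hoeffding's lemma, we get
$$\log\mathbb Ea_f\le\log\mathbb E\,2^{tg(\mathbf X,\bar f(\mathbf X))}\le t\,\mathbb Eg(\mathbf X,\bar f(\mathbf X))+t^2/2 .$$
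Since $s\log(\delta/s)\le\delta$ for $0<s\le\delta$, we also have
$$\mathbb E\log\phi(\mathbf X,Y)\ge t\,\mathbb Eg(\mathbf X,Y)+h-2\delta .$$
Inequality (2), with $\varepsilon^2/4$ in place of $\varepsilon$, now shows that w.h.p. all interpolants in $\mathcal F$ satisfy
$$-t\,D_g(f)\le\lambda-h+\varepsilon^2/2+t^2/2 .$$
For $t=0$, this gives $\lambda\ge h-\varepsilon$ if an interpolant exists. For $t=\sqrt{2(\lambda-h)_+}+\varepsilon$, the right side is at most $t^2$, so $-D_g(f)\le t$. Repeating the argument with $-g$ proves (3). ∎

### A.6 Proofs of Theorems 4.1 and 4.2

Fix $\varepsilon\in(0,1/7)$. The lower bounds on $W_n$ and $E_n$ follow from Propositions 3.4 and 3.5, exactly as in Section A.1.

*Theorem 4.1.* Take $C=8(C_0+1)$. By Lemma B.5 and Proposition 3.3(3), w.h.p. all minimizers lie in the class of Proposition 3.4(3) with
$$\lambda=(h+\varepsilon)\frac{L+1}{L-C_0}\le h+\varepsilon+\frac{C}{2L}.$$
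This gives the upper bound on $W_n$. By (3), the minimizers satisfy $|D_g(f)|\le\sqrt{C/L}+\sqrt{2\varepsilon}+\varepsilon$. Since $\varepsilon$ is arbitrary, the theorem follows.

*Theorem 4.2.* By Lemma B.5 and Proposition 3.3(2), w.h.p. $E_n^2\le12(h+\varepsilon)n$. So all minimizers lie in the class of Proposition 3.4(2) with $\lambda=6(h+\varepsilon)$. Inequality (2) with $\phi\equiv1$ gives $1-R(f)\ge2^{-6h-7\varepsilon}$.

For the last claim, let $\Gamma=2^{(6h+2)/R^*}$. Take $\phi(\mathbf x,y)=\Gamma$ if $y\ne f^*(\mathbf x)$, and $\phi(\mathbf x,y)=1$ otherwise. Then $\mathbb E\log\phi(\mathbf X,Y)=6h+2$, and (2) gives
$$\log\big(1+\Gamma\,P(\bar f(\mathbf X)\ne f^*(\mathbf X))\big)\ge2-7\varepsilon\ge1 .$$
Hence $P(\bar f(\mathbf X)\ne f^*(\mathbf X))\ge1/\Gamma$. ∎

## B Auxiliary results

### B.1 Digit extraction and packing

**Lemma B.1.** *Let $S\subset[0,1)$ be finite, and let $m,\kappa\in\mathbb N$. A fully connected network of depth $m$ and width at most $2^{\kappa+1}+m\kappa$ outputs the first $m\kappa$ binary digits of every $t\in S$.*

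*Proof.* Let $k=2^\kappa$. On a finite set, $\mathbb 1\{t\ge c\}=\sigma(K(t-c)+1)-\sigma(K(t-c))$ for large $K$. One layer therefore computes $t$ and the indicators $\mathbb 1\{t\ge j/k\}$ for $1\le j<k$. The first $\kappa$ digits of $t$ and the remainder $kt-\lfloor kt\rfloor$ are linear in these values. The remainders again form a finite subset of $[0,1)$. Repeat this $m$ times, carrying the digits already found. ∎

For $s\in\{0,1\}^w$, let $I(s)$ be the interior of the set of numbers in $[0,1)$ whose first $w$ digits are $s$.

**Lemma B.2.** *For any words $s_0,\dots,s_{r-1}\in\{0,1\}^w$, there is $v\in(0,1)$ with $T(2^{tw}v)\in I(s_t)$ for all $0\le t<r$.*

*Proof.* The map $x\mapsto T(2^wx)$ sends each $I(s)$ onto $(0,1)$. Pick $v_{r-1}\in I(s_{r-1})$. Going backwards, pick $v_t\in I(s_t)$ with $T(2^wv_t)=v_{t+1}$. Then $v=v_0$ has the required property. ∎

### B.2 Short keys

**Lemma B.3.** *Let $n$ be large, and let $\mathbf x_1,\dots,\mathbf x_n$ have logarithmic aspect ratio at most $\Delta$. There is a network that maps these points to distinct strings of $q=\lceil3\log n\rceil$ bits. It can be chosen in either of two ways:*

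1. *with $O(\Delta+\log^2n)$ neurons and $O(d+\Delta+\log^3n)$ edges;*
2. *fully connected, with depth $O(1+\Delta/\log n)$ and width $O(n^{1/4})$.*

*Proof.* Rescale so that the smallest distance between the points is one. Let $\boldsymbol\omega$ be a standard Gaussian vector, let $\theta$ be independent and uniform on $[0,1]$, and put $t_i=\boldsymbol\omega^\top\mathbf x_i+\theta$. Let $\delta=2^{-q}$.

If $|T(t_i)-T(t_j)|\le\delta$ for some $i\ne j$, then $t_i+t_j$ or $t_i-t_j$ lies within $\delta$ of $2\mathbb Z$. The sum is uniform modulo 2, so the first event has probability $\delta$. The difference has a unimodal density bounded by $1/2$. The sum of this density over a coset of $2\mathbb Z$ is at most $1/2+1/2$, so the second event has probability at most $2\delta$. Moreover, Chebyshev's inequality gives $\mathbb P(|t_i-t_1|>n2^\Delta)\le n^{-2}$.

By a union bound, we can fix $\boldsymbol\omega$ and $\theta$ such that the $t_i$ lie in an interval of length $2n2^\Delta$, and the values $T(t_i)$ lie in $[0,1)$ and are more than $2^{-q}$ apart. Their first $q$ digits are then distinct.

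Let $k=2^\kappa$, and let $m$ be the least integer with $k^m\ge2n2^\Delta+2$. Adding an even integer to $\theta$ places all $t_i$ in $[0,k^m]$ without changing $T(t_i)$. One neuron computes $t_i/k^m$. By (4), $m$ further layers of $k$ neurons compute $T(t_i)$. Lemma B.1 extracts $q$ digits in $\lceil q/\kappa\rceil$ more layers. Take $\kappa=1$ for part 1 and $\kappa=\lfloor\frac14\log n\rfloor$ for part 2. ∎

### B.3 Table lookup

**Lemma B.4.** *Let $v_{ijr}\in[0,1)$ for $i\le B_1$, $j\le B_2$ and $r\le J$. A network with three layers, of $B_1$, $JB_2$ and $J$ neurons, maps the digits of $(i,j)$ to $(v_{ijr})_{r\le J}$. The digits of $j$ enter the second layer. The network has at most $JB_1B_2+O((B_1+JB_2)\log(2B_1B_2))$ edges.*

*Proof.* The first layer computes $e_{i'}=\sigma(1-\rho(i,i'))=\mathbb 1\{i=i'\}$. The second computes
$$\sigma\Big(\sum_{i'}v_{i'j'r}\,e_{i'}-\rho(j,j')\Big)=v_{ijr}\,\mathbb 1\{j=j'\}$$
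for all $j'$ and $r$. The third sums over $j'$. ∎

### B.4 Code length

**Lemma B.5.** *Let $\eta$ be approximable by $p_n$. For every $\varepsilon>0$ there is $\tau\in(0,1/2)$ such that, w.h.p., $\sum_i\ell_\tau(p_n(\mathbf X_i),Y_i)\le(h+\varepsilon)n$.*

*Proof.* We have $c_\tau(\eta)\ge(1-\tau)\eta$ and $1-c_\tau(\eta)\ge(1-\tau)(1-\eta)$. Hence
$$\mathbb E\,\ell_\tau(\eta(\mathbf X),Y)\le h-\log(1-\tau)\le h+\varepsilon/2$$
for small $\tau$. For fixed $\tau$, the loss is bounded and Lipschitz in its first argument. Replacing $\eta$ by $p_n$ therefore changes its mean by $o(1)$. Chebyshev's inequality completes the proof. ∎

## C Useful results from other papers

**Lemma C.1 (Anthony and Bartlett, 1999, Theorem 8.3).** *Let $P_1,\dots,P_m$ be real polynomials of degree at most $D\ge1$ in $v\le m$ variables. The vector $(\mathbb 1\{P_i>0\})_{i\le m}$ takes at most $2(2emD/v)^v$ values.*

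**Lemma C.2 (Bellare and Rompel, 1994, Lemma 2.3).** *Let $t\ge4$ be even, and let $S$ be a sum of $t$-wise independent random variables with values in $[0,1]$. With $\mu=\mathbb ES$, every $A>0$ satisfies*
$$\mathbb P(|S-\mu|\ge A)\le8\Big(\frac{t\mu+t^2}{A^2}\Big)^{t/2}.$$

**Lemma C.3 (Hesse et al., 2002).** *The sum and the product of $N$ integers of $N$ bits, and the quotient and remainder of two integers of $N$ bits, are computed by circuits of majority and negation gates with constant depth and size $N^{O(1)}$.*

**Lemma C.4 (Hornik, 1991, Theorem 1).** *For every finite Borel measure $\mu$ on $\mathbb R^d$, networks with one hidden layer and a bounded, continuous, nonconstant activation are dense in $L^1(\mu)$.* Applied to the activation $\sigma(t)-\sigma(t-1)$, this gives the same statement for ReLU networks.
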